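\documentclass[a4paper,11pt]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CatE}{\mathbf{Cat}(\mathcal{E})}
\newcommand{\StE}{\mathbf{St}(\mathcal{E})}
\newcommand{\DOpf}{\mathbf{DOpf}}
\newcommand{\Coc}{\mathbf{Coc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\comma}{\mathbin{\downarrow}}
\DeclareMathOperator{\Ker}{Ker}
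\DeclareMathOperator{\Ins}{Ins}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title[Small categories without exactness axioms]{Elementary theories of small categories without exactness axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hughes and Miranda axiomatised the $2$-categories $\CatE$ of categories internal to a model $\E$ of Lawvere's elementary theory of the category of sets. Their theory is strict, and it includes Bourke's exactness conditions on codescent objects. We remove both features. Exactness and cartesian closedness are derived from full images, covers by discrete objects, and the requirement that every discrete opfibration be a pullback of a classifying one. We then characterise $\CatE$ up to biequivalence by six axioms, each invariant under biequivalence. Both axiomatisations are irredundant. They are special cases of a theorem over an arbitrary elementary topos, which in the absence of choice characterises the bicategory of small stacks.
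\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lawvere's elementary theory of the category of sets (ETCS) \cite{Law64} describes sets through first order properties of the category that they form. In modern terms, its models are the well-pointed elementary toposes with a natural numbers object in which epimorphisms split. The original axioms included finite colimits. It was later found that colimits, together with their exactness properties, follow from finite limits and power objects; see \cite{Par74}. Lawvere also proposed an analogous treatment of categories \cite{Law66}.

Hughes and Miranda \cite{HM24} introduced a two-dimensional counterpart of ETCS, called ET2CSC. They proved that its models are the $2$-categories $\CatE$ with $\E$ a model of ETCS \cite[Theorem 9.2]{HM24}. Their theory has two layers. One categorifies the axioms of ETCS in turn. The other is Bourke's characterisation of $2$-categories of internal categories \cite[Theorem 4.18]{Bou10}, which postulates that certain colimits, the codescent objects of cateads, exist and are effective. Nothing in modern ETCS corresponds to this second layer. The theory is also strict: a $2$-category biequivalent to a model need not be a model, as Examples~\ref{ex:ess} and~\ref{ex:cloud} show.

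Exactness is likewise a hypothesis in the related descriptions known to us. These include Street's characterisation of bicategories of stacks \cite{Str82}, the work of Bourke and Garner \cite{BG14}, and Shulman's notes on $2$-categorical logic \cite{Shu}. Helfer's axioms for elementary $2$-toposes also contain an effectivity axiom, and he asks whether any of his axioms are redundant and whether they yield finite colimits \cite{Hel24}.

In this paper we show that, for $2$-categories of small categories, exactness can be proved from a classification axiom, much as it is in a topos. The argument does not need strictness.

\subsection{Outline of main results}

A \emph{point} of an object $A$ is a morphism $\one\to A$. Call $f\colon A\to B$ a \emph{surjection} if every point of $B$ is isomorphic to $fa$ for some point $a$ of $A$. The other terms in the next definition are recalled in Section~\ref{sec:background}, and are to be understood bicategorically.

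\begin{definition}\label{def:ETBSC}
A bicategory $\K$ models the \emph{elementary theory of the bicategory of small categories} (ETBSC) if it satisfies the following axioms.
\begin{enumerate}
\item $\K$ has finite bilimits.
\item Every discrete opfibration is a bipullback of a classifying discrete opfibration.
\item Every fully faithful surjection is an equivalence.
\item Every morphism with discrete domain factors as a surjection followed by a fully faithful morphism.
\item The category of discrete objects has a natural numbers object $(N,z,s)$ with $sz\neq z$.
\item Every surjection $f\colon A\to B$ has a \emph{transversal}: a morphism $t\colon T\to A$, with $T$ discrete, such that $ft$ is bijective on isomorphism classes of points.
\end{enumerate}
\end{definition}

These axioms are first order and invariant under biequivalence. They mention neither codescent objects, exponentials nor a subobject classifier. Our main results are as follows.

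\begin{itemize}
\item Theorem~\ref{thm:weak} shows that the models of ETBSC are, up to biequivalence, exactly the $\CatE$ with $\E$ a non-degenerate model of ETCS.
\item Theorem~\ref{thm:strict} sharpens \cite[Theorem 9.2]{HM24} in its own strict setting. The four conditions of Bourke that concern codescent, and cartesian closedness, can all be deleted from ET2CSC. They are replaced by the strict form of axiom (2), together with two conditions on bijective-on-objects morphisms out of discrete objects.
\item Theorem~\ref{thm:topos}, from which both of these are deduced, needs no well-pointedness, infinity or choice. One list of axioms characterises $\CatE$ when read strictly, and the small stacks over $\E$ when read bicategorically, for $\E$ an arbitrary elementary topos.
\item Theorem~\ref{thm:indep} shows that, finite limits being presupposed, no axiom can be dropped from either the strict theory or ETBSC.
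\end{itemize}

\subsection{Key ideas and techniques}

\subsubsection{Classifiers and Cayley representations}

Classifying discrete opfibrations are due to Weber \cite{Web07}, building on Street's cosmoi \cite{Str80}. In $\Cat$ they correspond to small full subcategories of $\Set$. Axiom (2) is a form of Helfer's axiom of universes \cite{Hel24,Hel26}, but we impose no closure conditions on the classifiers. This is why it holds in $\CatE$ with no large cardinal assumption.

From a classifier one can build objects of structured sets and homomorphisms using finite limits. This idea is familiar; see \cite{Hel24}, and the structure homomorphism principle in \cite{CRS26}. In Section~\ref{sec:classifiers} we combine it with a Cayley representation to show that every category internal to the discrete objects is a kernel.

\subsubsection{Descent by graphs}

To recover an object from its kernel we must produce morphisms out of it. We would like to do so by constructing their graphs, but the graph of a functor $A\to B$ is not usually full in $A\times B$. We show that it is full in a larger object built from a classifier, where it can be obtained as a full image. Section~\ref{sec:descent} turns this into a descent theorem.

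\section{Notation, conventions and background}\label{sec:background}

This section fixes the two ways in which our arguments are to be read, and recalls the notions that they use. For toposes we refer to \cite{Joh02,MM92}. Numbered references to \cite{HM24} are to the version of March 2024.

\subsection{The strict and weak readings}

\begin{notation}\label{not:readings}
Let $\K$ be a $2$-category. No generality is lost for bicategories, since each is biequivalent to a $2$-category. Sections~\ref{sec:background}--\ref{sec:topos} can be read in either of two ways.
\begin{itemize}
\item In the \emph{strict reading}, $\K$ has finite $2$-limits. A morphism or functor is \emph{invertible} if it is an isomorphism. An object $X$ is \emph{discrete} if every $\K(Z,X)$ is a discrete category.
\item In the \emph{weak reading}, $\K$ has finite bilimits, and all limits are bilimits. A morphism or functor is \emph{invertible} if it is an equivalence. An object $X$ is \emph{discrete} if every $\K(Z,X)$ is equivalent to a discrete category. An equation between morphisms of $\K$ stands for a specified invertible $2$-cell, along which other $2$-cells are transported.
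\end{itemize}
We write $\E$ for the category of discrete objects. In the weak reading its morphisms are isomorphism classes of morphisms of $\K$; representatives are unique up to a unique $2$-cell. In both readings $\E$ has finite limits, computed in $\K$. We calculate in $\E$ with generalised elements, and write internal categories in blackboard bold.
\end{notation}

A morphism $f$ is \emph{faithful} or \emph{fully faithful} if every $\K(Z,f)$ is so. Monomorphisms of $\E$ are fully faithful in $\K$. A \emph{discrete element} of $A$ is a morphism $Z\to A$ with $Z\in\E$.

Besides products and pullbacks we use powers $A^{\two}$, comma objects $f\comma g$, inserters and equifiers. A morphism into the inserter $\Ins(f,g)$ is a pair $(a,\alpha\colon fa\Rightarrow ga)$. A $2$-cell $(a,\alpha)\Rightarrow(a',\alpha')$ is a $2$-cell $u\colon a\Rightarrow a'$ with $gu\cdot\alpha=\alpha'\cdot fu$. The projection from an equifier is fully faithful. Comma objects, inserters and equifiers formed from morphisms with discrete domains are discrete.

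\subsection{Kernels and cocones}

\begin{definition}
Let $f\colon X\to A$ have discrete domain. Its \emph{kernel} $\Ker(f)$ is the category internal to $\E$ with object of objects $X$ and object of arrows $f\comma f$. Thus for $x,x'\colon Z\to X$ in $\E$, the arrows $x\to x'$ are the $2$-cells $fx\Rightarrow fx'$.
\end{definition}

Each $n\colon A\to B$ induces an identity-on-objects functor $\Ker(f)\to\Ker(nf)$. It is an isomorphism if $n$ is fully faithful.

\begin{definition}
Let $\C$ be a category internal to $\E$. A \emph{cocone} on $\C$ with vertex $B\in\K$ is a morphism $f\colon C_0\to B$ together with a $2$-cell $\varphi$ between its composites with the source and target maps. Writing $\varphi_w\colon fx\Rightarrow fx'$ for the value at an arrow $w\colon x\to x'$, we require $\varphi_{1}=1$ and $\varphi_{w'w}=\varphi_{w'}\cdot\varphi_w$. A morphism $(f,\varphi)\to(f',\varphi')$ is a $2$-cell $\alpha\colon f\Rightarrow f'$ with $\varphi'_w\cdot\alpha x=\alpha x'\cdot\varphi_w$ for all $w$. These form a category $\Coc(\C,B)$.
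\end{definition}

For $e\colon X\to A$ with $X$ discrete, there is a restriction functor
\[
\rho\colon\K(A,B)\longrightarrow\Coc(\Ker(e),B),\qquad g\longmapsto(ge,\ w\mapsto gw).
\]
It is invertible for all $B$ precisely when $e$ exhibits $A$ as the codescent object of $\Ker(e)$.

\subsection{Discrete opfibrations and their classifiers}

A morphism $p\colon P\to A$ is a \emph{discrete opfibration} if the canonical map $P^{\two}\to p\comma A$ is invertible. Discrete opfibrations are stable under pullback and closed under products over $A$. For $X$ discrete and $f\colon X\to A$, the projections $A\times X\to A$ and $f\comma A\to A$ are examples.

Write $\DOpf(Z)$ for the category of discrete opfibrations over $Z$ and morphisms over $Z$, the latter taken up to isomorphism in the weak reading. If $Z$ is discrete then $\DOpf(Z)\simeq\E/Z$. Write $P_a$ for the pullback of $P$ along $a\colon Z\to A$. A $2$-cell $u\colon a\Rightarrow a'$ induces $u_*\colon P_a\to P_{a'}$, and this defines a functor $\K(Z,A)\to\DOpf(Z)$.

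\begin{definition}[\cite{Web07}]
A discrete opfibration $P\to S$ is \emph{classifying} if $\K(Z,S)\to\DOpf(Z)$ is fully faithful for every $Z$.
\end{definition}

\subsection{Small stacks}\label{sub:stacks}

Let $\E$ be a topos. Pseudofunctors $\E^{\mathrm{op}}\to\Cat$ take values in a universe in which $\E$ is small, and $\Hom(F,G)$ denotes the category of pseudonatural transformations. An internal category $\C$ is identified with $Z\mapsto\E(Z,\C)$.

A \emph{stack} is a pseudofunctor satisfying descent along every epimorphism of $\E$. A map $F\to F'$ is \emph{locally essentially surjective} if each object of $F'(Z)$ lies in its essential image after restriction along some epimorphism $Z'\to Z$. It is a \emph{weak equivalence} if it is also pointwise fully faithful. A stack is \emph{small} if it receives a weak equivalence from an internal category. We write $\StE$ for the $2$-category of small stacks. It is the usual home for category theory without choice, and is also described by anafunctors \cite{Mak96,Rob12}.

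We use the following standard facts; see \cite{BP79}.
\begin{itemize}
\item If $F\to F'$ is a weak equivalence and $G$ is a stack, then $\Hom(F',G)\to\Hom(F,G)$ is an equivalence. In particular, two stacks receiving weak equivalences from the same pseudofunctor are equivalent.
\item If epimorphisms split in $\E$, then every pseudofunctor is a stack and every weak equivalence is an equivalence. In that case $\StE$ is biequivalent to $\CatE$.
\end{itemize}

\section{Classifiers and effectivity}\label{sec:classifiers}

Throughout this section we assume, besides finite limits, only the following axiom.
\begin{itemize}
\item[(C)] Every discrete opfibration is a pullback of a classifying discrete opfibration.
\end{itemize}
Lemma~\ref{lem:cut} cuts a kernel down to the arrows that preserve a given structure. Theorem~\ref{thm:kernel} and Proposition~\ref{prop:graph} are its two applications.

\begin{lem}\label{lem:cut}
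Let $P$ and $Q$ be discrete opfibrations over $A$. Let $a\colon X\to A$ have discrete domain, and let $h\colon P_a\to Q_a$ be a morphism over $X$. Then there are a faithful $j\colon A'\to A$ and an $a'\colon X\to A'$ with $ja'=a$, such that $\Ker(a')$ is identified with the subcategory of $\Ker(a)$ consisting of those $u\colon ax\Rightarrow ax'$ with
\[
u_*h_x=h_{x'}u_*\colon P_{ax}\longrightarrow Q_{ax'}.
\]
\end{lem}

\begin{proof}
Put $R=P\times_AQ$. By (C), it is the pullback of a classifying discrete opfibration along some $\chi\colon A\to S$. The endomorphism $\hat h(p,q)=(p,hp)$ of $R_a$ is therefore induced by a $2$-cell $\eta\colon\chi a\Rightarrow\chi a$. Let $A'=\Ins(\chi,\chi)$, with projection $j$, and let $a'=(a,\eta)$.

A $2$-cell $u\colon ax\Rightarrow ax'$ lifts to $a'x\Rightarrow a'x'$ if and only if $\chi u\cdot\eta x=\eta x'\cdot\chi u$. By faithfulness in the definition of a classifier, this says that $u_*\hat h_x=\hat h_{x'}u_*$. In elements, it says that
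\[
(u_*p,\ u_*h_xp)=(u_*p,\ h_{x'}u_*p)\qquad\text{for all }(p,q)\in R_{ax}.
\]
The stated condition clearly implies this. For the converse take $q=h_xp$.
\end{proof}

\begin{thm}\label{thm:kernel}
Every category $\C$ internal to $\E$ is isomorphic, by an identity-on-objects functor, to the kernel of a morphism $C_0\to A$ in $\K$.
\end{thm}

\begin{proof}
Let $T$ be the object of composable pairs $(w,v)$, where $v\colon y\to x$ and $w\colon x\to c$. Regard it as an object over $C_0$ by $(w,v)\mapsto c$. By (C) we have $T=P_a$ for some classifying $P\to S$ and some $a\colon C_0\to S$. Let $Q=(P\times_SP)\times C_1$, a discrete opfibration over $S$, and define $h\colon P_a\to Q_a$ by
\[
h(w,v)=\big((w,1_x),\ (wv,1_y),\ v\big).
\]
Let $a'\colon C_0\to A$ be the morphism given by Lemma~\ref{lem:cut}.

Fix $c,c'\colon Z\to C_0$ in $\E$. Since $P$ is classifying, $2$-cells $ac\Rightarrow ac'$ correspond bijectively to maps $\phi\colon T_c\to T_{c'}$ over $Z$. The arrows $c\to c'$ of $\Ker(a')$ correspond to those $\phi$ with $(\phi\times\phi\times1)h=h\phi$. The third component of this equation says that $\phi(w,v)=(\psi(w,v),v)$ for some $\psi$. The first and second components then say that
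\[
\psi(w,1)=\psi(w,v)\qquad\text{and}\qquad\psi(wv,1)=\psi(w,v)\,v.
\]
Put $k=\psi(1_c,1_c)$, an arrow $c\to c'$ of $\C$. Taking $w=1_c$ in these equations gives $\psi(v,1)=kv$. Hence $\phi(w,v)=(kw,v)$ for all $(w,v)$.

Conversely, for each $k\colon c\to c'$ this formula defines a map satisfying the equations, and $k$ is recovered from it. The resulting bijection is natural in $Z$ and preserves identities and composition. Thus $\C\cong\Ker(a')$.
\end{proof}

\begin{prop}\label{prop:graph}
Let $e\colon X\to A$ have discrete domain, and let $(f,\varphi)$ be a cocone on $\Ker(e)$ with vertex $B$. There are morphisms $(j,k)\colon H\to A\times B$ and $e'\colon X\to H$ with $je'=e$ and $ke'=f$, such that $j$ induces an isomorphism $\Ker(e')\to\Ker(e)$, and $k$ sends the arrow lying over $w$ to $\varphi_w$.
\end{prop}

\begin{proof}
Over $A\times B$ consider the discrete opfibrations $P=(e\comma A)\times B$ and $Q=A\times(f\comma B)$. Put $a=(e,f)\colon X\to A\times B$. An element of $P_a$ over $x$ is a pair $(y,w\colon ey\Rightarrow ex)$, and an element of $Q_a$ over $x$ is a pair $(y,fy\Rightarrow fx)$. Define $h(y,w)=(y,\varphi_w)$, and let $H$ and $e'$ be given by Lemma~\ref{lem:cut}.

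The arrows $x\to x'$ of $\Ker(e')$ are then the pairs $(u\colon ex\Rightarrow ex',\ v\colon fx\Rightarrow fx')$ such that $v\cdot\varphi_w=\varphi_{uw}$ for all arrows $w$ into $x$. Taking $w=1$ gives $v=\varphi_u$. Conversely, $v=\varphi_u$ satisfies the condition because $\varphi$ preserves composition.
\end{proof}

\begin{prop}\label{prop:power}
If $\E$ has a subobject classifier $\Omega$, then $\E$ is an elementary topos.
\end{prop}

\begin{proof}
Let $X\in\E$ and put $R=X\times\Omega$. By (C), $R\to\one$ is the pullback of a classifying discrete opfibration along a point $r\colon\one\to S$. For $Z\in\E$, maps $Z\to r\comma r$ correspond to endomorphisms of $Z\times R$ over $Z$. So $r\comma r$ is an exponential $R^R$ in $\E$.

The presheaf $\E(-\times X,\Omega)$ is a retract of $\E(-\times R,R)$. The section sends $k$ to the map $(z,x,\omega)\mapsto(x,k(z,x))$, and the retraction sends $l$ to the map $(z,x)\mapsto\pi_2\,l(z,x,\top)$. Idempotents split in $\E$, so this retract is representable. Hence $\E$ has finite limits and power objects.
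\end{proof}

\section{Covers and descent}\label{sec:descent}

We now show that an object is the codescent object of the kernel of any cover by a discrete object. Apart from the definition of a cover, the two readings differ only in small points, which we indicate.

\begin{definition}\label{def:cover}
Let $f\colon A\to B$ be a morphism of $\K$.
\begin{itemize}
\item In the strict reading, $f$ is a \emph{cover} if $\K(Z,f)$ is bijective on objects for every $Z\in\E$.
\item In the weak reading, $f$ is a \emph{cover} if for every discrete element $b\colon Z\to B$ there are an epimorphism $q\colon Z'\to Z$ in $\E$ and a morphism $a\colon Z'\to A$ with $fa\cong bq$.
\end{itemize}
We consider the following axioms.
\begin{itemize}
\item[(D)] Every object receives a cover from a discrete object.
\item[(I)] Every morphism with discrete domain factors as a cover followed by a fully faithful morphism.
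\item[(G)] Every fully faithful cover is invertible.
\item[(S)] $\E$ has a subobject classifier.
\end{itemize}
\end{definition}

For the rest of this section assume (C), (I), (G) and (S). Then $\E$ is a topos by Proposition~\ref{prop:power}. The first lemma is a variant of a lemma of Street on regular $2$-categories \cite{Str82}; see also \cite{Shu}.

\begin{lem}\label{lem:recog}
Let $c\colon X\to M$ be a cover with $X$ discrete. Let $n\colon M\to A$ be such that $nc$ is a cover and $\Ker(c)\to\Ker(nc)$ is an isomorphism. Then $n$ is invertible.
\end{lem}

\begin{proof}
We first claim that $\K(Z,n)$ is fully faithful for $Z\in\E$. Given $m,m'\colon Z\to M$, the morphism $n$ induces a map $\Ins(m,m')\to\Ins(nm,nm')$ in $\E/Z$. If $m$ and $m'$ factor through $c$, this map is a pullback of the isomorphism $c\comma c\to nc\comma nc$ over $X\times X$. In the strict reading they always factor. In the weak reading they factor after restriction along an epimorphism, and pullback along an epimorphism of a topos reflects isomorphisms. So the map is an isomorphism in both readings, and taking sections over $Z$ proves the claim.

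Let $W$ be the finite limit that represents parallel pairs of $2$-cells $\alpha,\beta$ into $M$ with $n\alpha=n\beta$. The equifier of the universal such pair is a fully faithful morphism into $W$. By the claim it is a cover, so it is invertible by (G). Hence $n$ is faithful.

It follows that $M^{\two}\to n\comma n$ is fully faithful, since a square of $2$-cells into $M$ commutes whenever its image under $n$ does. This morphism is also a cover by the claim, so it is invertible. Thus $n$ is fully faithful. Finally, $n$ is a cover because $c$ and $nc$ are, and (G) applies once more.
\end{proof}

\begin{lem}\label{lem:section}
Let $e\colon X\to A$ be a cover with $X$ discrete. Suppose that $e=je'$ for some $e'\colon X\to H$ and $j\colon H\to A$, and that $\Ker(e')\to\Ker(e)$ is an isomorphism. Then there is an $s\colon A\to H$ with $js=1$ and $se=e'$.
\end{lem}

\begin{proof}
By (I), write $e'=mc$ with $c$ a cover and $m$ fully faithful. Then $\Ker(c)\cong\Ker(e')\cong\Ker(e)$, so $jm$ is invertible by Lemma~\ref{lem:recog}. Put $s=m(jm)^{-1}$. In the weak reading we take $(jm)^{-1}$ to be part of an adjoint equivalence, so that $se\cong e'$ is compatible with $js\cong1$ and $je'\cong e$.
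\end{proof}

\begin{thm}\label{thm:descent}
Let $e\colon X\to A$ be a cover with $X$ discrete. Then $\rho\colon\K(A,B)\to\Coc(\Ker(e),B)$ is invertible for every $B$.
\end{thm}

\begin{proof}
Each step is an application of Lemma~\ref{lem:section}.

\emph{Faithfulness.} Let $\alpha,\beta\colon g\Rightarrow g'$ satisfy $\alpha e=\beta e$. Then $e$ lifts to the equifier of $\alpha$ and $\beta$, and the lift has the same kernel as $e$. So the equifier has a section, and $\alpha=\beta$.

\emph{Fullness.} Let $\alpha\colon ge\Rightarrow g'e$ be a morphism of cocones. Put $e'=(e,\alpha)\colon X\to\Ins(g,g')$. The condition defining a morphism of cocones says exactly that every arrow of $\Ker(e)$ lifts to $\Ker(e')$. The resulting section of $\Ins(g,g')\to A$ is a $2$-cell $g\Rightarrow g'$ that restricts to $\alpha$.

\emph{Surjectivity.} Given a cocone $(f,\varphi)$, take $H$, $j$, $k$ and $e'$ from Proposition~\ref{prop:graph}. Let $s$ be the section of $j$, and put $g=ks$. Then $ge=ke'=f$. For an arrow $w$ of $\Ker(e)$, the $2$-cell $sw$ is the arrow of $\Ker(e')$ lying over $w$, so $gw=\varphi_w$. Thus $\rho(g)$ is equal to $(f,\varphi)$ in the strict reading, and isomorphic to it in the weak reading.

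\emph{Injectivity on objects, in the strict reading.} If $\rho(g)=\rho(g')$, then $e$ and all the arrows of its kernel lift to the equaliser of $g$ and $g'$. So the equaliser has a section, and $g=g'$.
\end{proof}

\section{Internal categories and small stacks over a topos}\label{sec:topos}

We combine Theorems~\ref{thm:kernel} and~\ref{thm:descent} into a characterisation. That the intended examples satisfy the axioms is a direct verification, which we defer to Appendix~\ref{appendix}.

\begin{prop}\label{prop:examples}
Let $\E$ be an elementary topos. Then $\CatE$ in the strict reading, and $\StE$ in the weak reading, are finitely complete and satisfy \textup{(C), (D), (I), (G)} and \textup{(S)}. In each case the category of discrete objects is equivalent to $\E$.
\end{prop}

\begin{thm}\label{thm:topos}
Let $\K$ be a $2$-category.
\begin{enumerate}
\item $\K$ is $2$-equivalent to $\CatE$ for some elementary topos $\E$ if and only if it has finite $2$-limits and satisfies \textup{(C), (D), (I), (G)} and \textup{(S)} in the strict reading.
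\item $\K$ is biequivalent to $\StE$ for some elementary topos $\E$ if and only if it has finite bilimits and satisfies \textup{(C), (D), (I), (G)} and \textup{(S)} in the weak reading.
\end{enumerate}
In both cases $\E$ may be taken to be the category of discrete objects of $\K$.
\end{thm}

\begin{proof}
Necessity is Proposition~\ref{prop:examples}, so assume the axioms. By Proposition~\ref{prop:power}, $\E$ is a topos. By Theorem~\ref{thm:kernel}, each internal category $\C$ is the kernel of some morphism out of $C_0$. Factoring that morphism by (I) shows:
\begin{equation}\label{eq:eff}
\text{every internal category }\C\text{ is the kernel of a cover }C_0\to M.
\end{equation}

(1) For each $A$ choose a cover $\varepsilon_A\colon A_0\to A$ with $A_0$ discrete, and put $NA=\Ker(\varepsilon_A)$. Then $\varepsilon_A$ induces isomorphisms of categories $\E(Z,NA)\cong\K(Z,A)$, natural in $Z\in\E$. By the Yoneda lemma, $NA$ is independent of the cover up to isomorphism, and $N$ extends to a $2$-functor $\K\to\CatE$.

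The same isomorphisms identify $\Coc(\C,B)$ with $\CatE(\C,NB)$. Under this identification the action of $N$ on $\K(A,B)$ is $\rho$, which is an isomorphism by Theorem~\ref{thm:descent}. By \eqref{eq:eff}, every internal category is isomorphic to some $NM$. So $N$ is a $2$-equivalence.

(2) Let $YA$ be the restriction of $\K(-,A)$ to $\E$. By the Yoneda lemma, $\Hom(\C,YB)\simeq\Coc(\C,B)$ for every internal category $\C$.

An epimorphism $q$ of $\E$ is a cover, and $\Ker(q)$ is its kernel pair. For this cover, Theorem~\ref{thm:descent} says that $YB$ satisfies descent along $q$. So $YB$ is a stack.

For any cover $e\colon X\to A$ with $X$ discrete, the induced map $\Ker(e)\to YA$ is a weak equivalence, by the definitions of kernel and cover. Hence $YA$ is small by (D). Now consider
\[
\K(A,B)\xrightarrow{\ Y\ }\Hom(YA,YB)\longrightarrow\Hom(\Ker(e),YB)\simeq\Coc(\Ker(e),B).
\]
The composite is $\rho$, which is an equivalence. The second functor is an equivalence because $YB$ is a stack. So $Y$ is an equivalence on hom-categories.

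Finally, let $F$ be a small stack, with a weak equivalence $\C\to F$. By \eqref{eq:eff} there is also a weak equivalence $\C\to YM$ for some $M$. Hence $F\simeq YM$.
\end{proof}

\section{Comparing the new theories to ETCS and ET2CSC}\label{sec:compare}

We now specialise Theorem~\ref{thm:topos} to models of ETCS. The first two subsections use the strict reading, and the third uses the weak reading.

\subsection{A characterisation of $\CatE$ up to $2$-equivalence}

We recall some terms from \cite{HM24}. A \emph{full monomorphism} is a fully faithful monomorphism. A \emph{full subobject classifier} is a full monomorphism $\top\colon\one\to\Omega$ of which every full monomorphism is a pullback along a unique morphism. A $2$-category with a terminal object is \emph{$2$-well-pointed} if the copower $\two\odot\one$ exists and is a generator. The \emph{categorified axiom of choice} says that a fully faithful morphism has a section if it is \emph{acute}, that is, left orthogonal to all full monomorphisms. Natural numbers objects are as in \cite[Definition 6.1]{HM24}.

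We use the following results \cite[Theorems 5.14, 6.4, 7.7 and 8.12]{HM24}. For a topos $\E$, the $2$-category $\CatE$ has a full subobject classifier. It is $2$-well-pointed if and only if $\one$ is a generator of $\E$. It has a natural numbers object if and only if $\E$ does. It satisfies the categorified axiom of choice if and only if epimorphisms split in $\E$.

\begin{definition}\label{def:reduced}
A $2$-category models the \emph{reduced theory} if it has finite $2$-limits, satisfies (C), (D) and (I) in the strict reading, is $2$-well-pointed, has a natural numbers object, has a full subobject classifier, and satisfies the categorified axiom of choice.
\end{definition}

\begin{thm}\label{thm:strict}
A $2$-category $\K$ models the reduced theory if and only if it is $2$-equivalent to $\CatE$ for a model $\E$ of ETCS.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:topos} and the results just quoted, it suffices to derive (S) and (G) from the reduced theory.

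For (S), let $\varepsilon\colon\Omega_0\to\Omega$ be a cover with $\Omega_0$ discrete, and let $\top_0$ be the unique lift of $\top$. For $X\in\E$, composition with $\varepsilon$ is a bijection from maps $\chi\colon X\to\Omega_0$ to maps $X\to\Omega$. The pullbacks $\chi^*\top_0$ and $(\varepsilon\chi)^*\top$ agree, since both are discrete and they have the same discrete elements. The full monomorphisms into $X$ are exactly the monomorphisms into $X$ in $\E$. So $\top_0$ is a subobject classifier.

For (G), first let $m\colon M\to A$ be a full monomorphism and a cover, classified by $\chi$. A morphism $\two\odot\one\to A$ is a $2$-cell between two points of $A$. The points lift to $M$ because $m$ is a cover, and the $2$-cell lifts because $m$ is fully faithful. So $\chi$ agrees with the constant morphism at $\top$ on every map out of the generator. The two are therefore equal, and $m$ is invertible.

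Now let $f\colon M\to A$ be any fully faithful cover. Its diagonal $M\to M\times_AM$ is a full monomorphism and a cover, so it is invertible. Thus $f$ is a full monomorphism, and the first case applies.
\end{proof}

\begin{cor}
Every model of the reduced theory is cartesian closed, satisfies Bourke's conditions, and has finite $2$-colimits. In particular, the reduced theory and ET2CSC have the same models.
\end{cor}

\begin{proof}
For a topos $\E$ with a natural numbers object, $\CatE$ has these three properties by \cite[Theorem 4.1]{HM24}, \cite[Theorem 4.18]{Bou10} and \cite{HM25} respectively. The last sentence follows from \cite[Theorem 9.2]{HM24}.
\end{proof}

\begin{remark}
We understand the effectivity condition in \cite[Proposition 3.1]{HM24} to apply to cateads as well as to codescent morphisms. Without this, the $2$-category of groupoids would satisfy the listed conditions. Theorem~\ref{thm:strict} does not depend on this point.
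\end{remark}

\subsection{Morphisms of models}

By \cite[Theorem 9.7]{HM24}, the ET2CSC-morphisms are, up to isomorphism, the $2$-functors $\Cat(F)$ for $F$ a logical functor preserving the natural numbers object. They too can be described without codescent objects.

\begin{prop}\label{prop:morphisms}
A $2$-functor between models of the reduced theory is an ET2CSC-morphism if and only if it preserves finite $2$-limits, covers, classifying discrete opfibrations, the full subobject classifier and the natural numbers object.
\end{prop}

\begin{proof}
If $F$ preserves finite limits, then $\Cat(F)$ preserves finite $2$-limits and covers. Conversely, suppose that $G$ preserves these. An object $X$ is discrete if and only if $X\to X^{\two}$ is invertible, so $G$ restricts to a finite limit preserving functor $F$ between discrete objects. Since $G$ preserves each cover $\varepsilon_A$ and its kernel, $G\cong\Cat(F)$.

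By \cite[Lemmas 9.10 and 9.12]{HM24}, $\Cat(F)$ preserves the full subobject classifier and the natural numbers object exactly when $F$ preserves the subobject classifier and the natural numbers object. Assume that it does. If $F$ is logical then it preserves exponentials in slices, so $\Cat(F)$ preserves classifying discrete opfibrations by the criterion in Appendix~\ref{appendix}. Conversely, if $\Cat(F)$ preserves these, then $F$ preserves the exponentials $R^R=r\comma r$ in the proof of Proposition~\ref{prop:power}. It therefore preserves their retracts $\Omega^X$, and is logical.
\end{proof}

Consequently the biequivalence of $2$-categories of models in \cite[Theorem 9.13]{HM24} holds with the reduced theory, and these morphisms, in place of ET2CSC.

\subsection{A characterisation of $\CatE$ up to biequivalence}

A topos is \emph{non-degenerate} if $0\not\cong\one$. In a non-degenerate topos in which $\one$ is a generator, a map is an epimorphism if and only if it is surjective on points \cite[Chapter VI]{MM92}. Definition~\ref{def:ETBSC} has no subobject classifier axiom, so we first construct one. The idea that classical reasoning about points forces Booleanness is standard.

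\begin{lem}\label{lem:boolean}
If $\K$ satisfies axioms \textup{(1), (2), (3)} and \textup{(5)} of Definition~\ref{def:ETBSC}, then $\E$ is a non-degenerate topos in which $\one$ is a generator.
\end{lem}

\begin{proof}
By axiom (3), a monomorphism of $\E$ that is surjective on points is an isomorphism. Applying this to diagonals shows that every map of $\E$ that is bijective on points is an isomorphism. Applying it to equalisers shows that $\one$ is a generator. Applying it to intersections shows that subobjects are determined by their points.

Let $U\rightarrowtail X$ be a subobject in $\E$. By axiom (2), the map $U\times N\to X$ is the pullback of a classifying discrete opfibration along some $a\colon X\to S$. The endomorphisms $(u,n)\mapsto(u,z)$ and $(u,n)\mapsto(u,sz)$ correspond to two $2$-cells $a\Rightarrow a$. Let $V\rightarrowtail X$ be their equifier. A point $x$ lies in $V$ if and only if the two endomorphisms agree on the fibre $U_x\times N$. Since $sz\neq z$ and $\one$ is a generator, this happens if and only if $x$ does not lie in $U$. So the sets of points of subobjects of $X$ are closed under complements and finite intersections, and hence under finite unions.

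Let $\Omega\rightarrowtail N$ be the subobject whose points are $z$ and $sz$. Given $U\rightarrowtail X$, there is a subobject $R\rightarrowtail X\times\Omega$ whose points are the $(x,sz)$ with $x\in U$ and the $(x,z)$ with $x\notin U$. The projection $R\to X$ is bijective on points, so $R$ is the graph of a map $\chi\colon X\to\Omega$. The pullback of $sz$ along $\chi$ has the same points as $U$, so it equals $U$. This property determines $\chi$ on points, and so determines $\chi$.

Thus $\Omega$ is a subobject classifier, and $\E$ is a topos by Proposition~\ref{prop:power}. It is non-degenerate because $sz\neq z$.
\end{proof}

\begin{thm}\label{thm:weak}
A bicategory $\K$ models ETBSC if and only if it is biequivalent to $\CatE$ for a non-degenerate model $\E$ of ETCS.
\end{thm}

\begin{proof}
Suppose that $\K$ models ETBSC. Lemma~\ref{lem:boolean} applies to $\E$. If $f\colon A\to Z$ is a surjection with $Z$ discrete and $t$ is a transversal, then $ft$ is a map of $\E$ that is bijective on points. It is therefore invertible, and $f$ has a section. In particular epimorphisms split in $\E$, so $\E$ models ETCS.

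Covers are surjections, because epimorphisms onto $\one$ split. Conversely, the bipullback of a surjection along a discrete element $Z\to B$ is a surjection onto $Z$, and so has a section. Hence surjections are covers. Axioms (2), (3) and (4) are now (C), (G) and (I), and a transversal of $1_A$ gives (D). By Theorem~\ref{thm:topos} and Subsection~\ref{sub:stacks}, $\K\simeq\StE\simeq\CatE$.

For the converse, first let $\E$ be any non-degenerate topos in which $\one$ is a generator. We claim that covers and surjections coincide in $\StE$. Covers are surjections as above. Given a surjection $f$ and a discrete element $Z\to B$ of its codomain, cover the bipullback by a discrete object $Z'$. Then $Z'\to Z$ is surjective on points, so it is an epimorphism, and $f$ is a cover. By Proposition~\ref{prop:examples}, $\StE$ therefore satisfies axioms (1)--(4). It satisfies (5) if $\E$ has a natural numbers object.

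If moreover epimorphisms split in $\E$, then $\StE\simeq\CatE$, and it remains to check (6). Let $f\colon\mathbb A\to\mathbb B$ be a surjection, and let $T$ be the quotient of $B_0$ by the relation of being isomorphic. The points of $T$ are the isomorphism classes of points of $\mathbb B$. The composite $A_0\to B_0\to T$ is surjective on points, so it has a section. This section is a transversal of $f$.
\end{proof}

\section{Independence of the axioms}\label{sec:indep}

One might hope that the categorified axioms of ETCS suffice by themselves, or that the axioms we have added can be thinned further. The examples in this section rule out both possibilities. We work in ZFC, and write $\mathbf I$ for the free-living isomorphism.

\begin{thm}\label{thm:indep}
Over the existence of finite $2$-limits, none of the other seven axioms of Definition~\ref{def:reduced} follows from the remaining ones. Over axiom \textup{(1)}, none of axioms \textup{(2)--(6)} of Definition~\ref{def:ETBSC} follows from the remaining ones.
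\end{thm}

We prove this after a series of examples. The first two use the following observation. Let $\K$ be a full sub-$2$-category of $\Cat$ that is closed under finite $2$-limits, contains $\two$, $\mathbf I$ and the discrete category $\mathbb N$, and contains the domain of any fully faithful functor into one of its objects. Then $\K$ satisfies (I) and the last four axioms of Definition~\ref{def:reduced}, with the same witnesses as $\Cat$. For choice, note that an acute functor is surjective on objects, since its full image lies in $\K$.

\begin{example}[Classifiers]\label{ex:res}
Fix an infinite cardinal $\lambda$. Let $\K$ consist of the small categories on which the functors to sets of cardinality at most $\lambda$ are jointly faithful. This class is closed under products, and contains any category with a faithful functor to one of its members. So it is closed under finite limits and exponentials. It contains all preorders, and all categories with at most $\lambda$ arrows. Hence it satisfies every axiom of both theories except possibly (C).

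A simple group of cardinality greater than $2^\lambda$ acts trivially on every set of cardinality at most $\lambda$. It is therefore not the endomorphism monoid of an object in any member of $\K$. By Theorem~\ref{thm:kernel}, (C) fails in both readings. In particular, (C) cannot be replaced by cartesian closedness together with the existence of any fixed set of small categories.
\end{example}

\begin{example}[Discrete covers, strict reading]\label{ex:ess}
Let $\kappa=\beth_\omega$. Let $\K$ consist of the small categories equivalent to one with fewer than $\kappa$ arrows. It is closed under finite products and powers by $\two$. It is closed under equalisers, since an equaliser is a full subcategory of the corresponding inserter. So the observation above applies.

The fibres of a discrete opfibration in $\K$ have cardinality at most some $\lambda<\kappa$. The full subcategory of $\Set$ on these fibres lies in $\K$, as does its category of elements, because $2^\lambda<\kappa$. So (C) holds.

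The indiscrete category on $\kappa$ objects lies in $\K$, but discrete objects of $\K$ have fewer than $\kappa$ points. So (D) fails. Note that $\K$ is biequivalent to $\Cat(\Set_{<\kappa})$, which models ET2CSC.
\end{example}

\begin{example}[Images, strict reading]\label{ex:cloud}
A \emph{clouding} of a small category assigns to each object $a$ and each $g\in\Aut(a)$ an isomorphism $\theta_{a,g}\colon a\to a\cdot g$, subject to
\[
\theta_{a,1}=1_a,\qquad a\cdot g\neq a\ \text{ for }g\neq1,\qquad\theta_{a\cdot g,\,h'}\,\theta_{a,g}=\theta_{a,gh},
\]
where $h\in\Aut(a)$ and $h'=\theta_{a,g}\,h\,\theta_{a,g}^{-1}$. Let $\K$ consist of clouded categories, functors preserving $\theta$, and all natural transformations.

The sets $\{a\cdot g\mid g\in\Aut(a)\}$, called \emph{clouds}, partition the objects of a clouded category $A$. Let $B\subseteq A$ be a full subcategory containing one object from each cloud. Every object of $A$ is uniquely of the form $b\cdot g$ with $b\in B$. Hence any functor $F$ from $B$ to a clouded category extends uniquely to a morphism out of $A$, by $\theta_{b,g}\mapsto\theta_{Fb,Fg}$.

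Every small category $B$ arises in this way. Let $RB$ have objects $(b,g)$ with $g\in\Aut(b)$ and hom-sets inherited from $B$, and let $\theta_{(b,g),h}\colon(b,g)\to(b,gh)$ be given by $1_b$. It follows that $\K$ is biequivalent to $\Cat$.

Finite $2$-limits in $\K$ are formed as in $\Cat$, with the componentwise clouding. A category with no non-trivial automorphisms has a unique clouding, and every functor out of it is a morphism. This gives (D), $2$-well-pointedness and the natural numbers object. It also shows that monomorphisms and fully faithful morphisms are detected in $\Cat$.

The image of a fully faithful morphism is a union of clouds, and the morphisms into $\mathbf I$ are the functors that are constant on clouds. So $\mathbf I$ is a full subobject classifier. For the same reason an acute fully faithful morphism is surjective on objects. To split it, choose a section over the subcategory $B$ of its codomain, and extend.

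A discrete opfibration of categories over a clouded $A$ has exactly one compatible clouding, obtained by lifting $\theta$. All maps over $A$ preserve these cloudings, so $\DOpf(A)\simeq[A,\Set]$. Given $F\colon A\to\Set$, let $S$ be a small full subcategory of $\Set$ containing its values. The fully faithful functor $RS\to\Set$ determines a classifying discrete opfibration. The extension of $F|_B$ to a morphism $A\to RS$ classifies $F$, because $B\to A$ is an equivalence. So (C) holds.

However, (I) fails for a point of $RG$, where $G$ is a non-trivial group. The middle object of a factorisation would have a single object and a non-trivial automorphism, which no clouded category does.
\end{example}

\begin{example}[Images, weak reading]\label{ex:cauchy}
Let $\K$ consist of the small categories in which idempotents split. It is closed in $\Cat$ under finite bilimits, and contains the discrete categories. For each $\lambda$ it contains a skeleton of the sets of cardinality at most $\lambda$, and the associated category of elements. So it satisfies axioms (1), (2), (3), (5) and (6).

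Axiom (4) fails for the point of this skeleton given by a two-element set, where $\lambda\geq2$. Its full image would be equivalent to the monoid of endomorphisms of that set, in which a constant map does not split.
\end{example}

\begin{example}[Well-pointedness, weak reading]\label{ex:centre}
Let $\K$ consist of small categories equipped with a natural automorphism $\theta$ of the identity functor, functors preserving $\theta$, and all natural transformations. Finite bilimits are formed as in $\Cat$. Let $L$ be the group $\mathbb Z$, regarded as a one-object category with $\theta$ a generator. Then $\K(L,A)\cong A$, so discreteness and full faithfulness are detected in $\Cat$. The points of $A$ are the objects $a$ with $\theta_a=1_a$. Axioms (4), (5) and (6) now hold as they do in $\Cat$.

Discrete opfibrations over $A$ correspond to functors $A\to\Set$ that send $\theta$ to the identity. So small full subcategories of $\Set$, with trivial $\theta$, witness axiom (2). But $L$ has no points. Hence $\emptyset\to L$ is a fully faithful surjection, and axiom (3) fails.
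\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Let $\E_0$ be a non-degenerate topos with a natural numbers object, in which $\one$ is a generator and some epimorphism does not split. The sets of the basic Fraenkel permutation model provide one.

For Definition~\ref{def:reduced}, Examples~\ref{ex:res}, \ref{ex:ess} and~\ref{ex:cloud} deal with (C), (D) and (I). By Proposition~\ref{prop:examples} and the results quoted from \cite{HM24}, the $2$-categories $\Cat(\Set\times\Set)$, $\Cat(\mathbf{FinSet})$ and $\Cat(\E_0)$ fail only $2$-well-pointedness, the natural numbers object and choice respectively.

For the full subobject classifier, regard the poset $\{0<1\}$ as a locally discrete $2$-category. Every object is discrete, and every morphism is both a full monomorphism and a classifying discrete opfibration. The acute morphisms are the identities, and $1$ is both a generator and a natural numbers object. So all the other axioms hold. But $0\to1$ is not a pullback of $1\to1$, so there is no full subobject classifier.

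For Definition~\ref{def:ETBSC}, Examples~\ref{ex:res}, \ref{ex:centre} and~\ref{ex:cauchy} deal with axioms (2), (3) and (4). The proof of Theorem~\ref{thm:weak} shows that $\Cat(\mathbf{FinSet})$ fails only axiom (5), and that $\mathbf{St}(\E_0)$ fails only axiom (6).
\end{proof}

\section{Conclusions and future directions}

We have shown that the existence and effectivity of codescent objects need not be postulated in an elementary theory of small categories. They follow from classifiers for discrete opfibrations, once objects are covered by discrete ones and full images exist. This holds both strictly and bicategorically, over any elementary topos (Theorem~\ref{thm:topos}). Over ETCS it gives an irredundant axiomatisation of the models of ET2CSC (Theorem~\ref{thm:strict}), and an irredundant axiomatisation of the bicategories biequivalent to the non-degenerate ones (Theorem~\ref{thm:weak}).

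We leave two questions open. First, Theorem~\ref{thm:indep} concerns the axioms as listed. The transversal axiom both splits surjections onto discrete objects and supplies discrete covers, and we have not determined whether the first property alone would suffice in ETBSC. Second, our Cayley representation relies on covers by discrete objects. In a general $2$-topos one expects only covers by groupoids. It would be interesting to know whether classifiers and images also imply the effectivity axiom of \cite{Hel24} in that setting.

\appendix
\section{Proof of Proposition~\ref{prop:examples}}\label{appendix}

\subsection{Internal categories}

The $2$-category $\CatE$ has finite $2$-limits, and its discrete objects form a copy of $\E$ \cite[Sections 2 and 3]{HM24}. This gives (S). By the Yoneda lemma, a functor $f$ is a cover if and only if $f_0$ is an isomorphism. The inclusion of the discrete category $A_0$ into $\mathbb A$ gives (D). The factorisation system whose classes are the isomorphism-on-objects functors and the fully faithful functors gives (I) and (G).

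A discrete opfibration over $\mathbb S$ is an object $P$ over $S_0$ with an action of $\mathbb S$. Since $\E$ is locally cartesian closed, there is an object $[P,P]$ over $S_0\times S_0$ whose fibre at $(s,s')$ is the object of maps $P_s\to P_{s'}$. The action is a map $S_1\to[P,P]$. We have the following criterion: \emph{$P$ is classifying if and only if $S_1\to[P,P]$ is an isomorphism.}

Necessity follows by testing on discrete objects. For sufficiency, let $a,b\colon\mathbb Z\to\mathbb S$ be functors. A morphism $P_a\to P_b$ of discrete opfibrations is a map over $Z_0$ that commutes with the actions. Under the isomorphism, this is a map $Z_0\to S_1$ satisfying the conditions for a natural transformation $a\Rightarrow b$.

Given any discrete opfibration $P$ over $\mathbb A$, let $\mathbb S$ have objects $A_0$ and arrows $[P,P]$, acting on $P$ by evaluation. This action is classifying by the criterion. The original action is an identity-on-objects functor $\mathbb A\to\mathbb S$, along which it pulls back to $P$. This proves (C).

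\subsection{Small stacks}

Epimorphisms in a topos are effective descent morphisms. So a sheaf on $\E/Z$ that becomes representable after restriction along an epimorphism is representable. It follows that a stack $F$ is small if and only if both of the following hold.
\begin{itemize}
\item[(a)] For all $a,b\in F(Z)$, the sheaf $\underline{\Hom}(a,b)$ on $\E/Z$ is representable.
\item[(b)] There is a locally essentially surjective map $e\colon X\to F$ with $X\in\E$.
\end{itemize}
Indeed, given (a) and (b), the required internal category has objects $X$ and arrows $\underline{\Hom}(e\pi_1,e\pi_2)$. Objects of $\E$ are themselves small stacks.

Finite bilimits are generated by finite products, inserters and equifiers, which are formed pointwise in stacks. Each of these preserves (a), since the new hom-sheaves are finite limits of old ones. Products clearly preserve (b). For the inserter of $f,g\colon F\to G$, condition (b) is witnessed by $\underline{\Hom}(fe,ge)$. For an equifier it is witnessed by the equaliser of two sections of this object. So $\StE$ has finite bilimits.

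If $F$ is a discrete small stack, then the internal category above is an equivalence relation. Its quotient in $\E$ is equivalent to $F$, since both receive weak equivalences from it. So the discrete objects form a copy of $\E$, which gives (S), and the covers are the locally essentially surjective maps. Condition (b) is then (D). A weak equivalence between stacks is an equivalence, which is (G).

Any map from a small stack to a stack satisfying (a) factors through its \emph{full image}, the full substack of objects that are locally isomorphic to values of the map. This substack satisfies (a) and (b), so it is small. In particular (I) holds.

Finally, let $\mathcal U$ be the stack $Z\mapsto\E/Z$. It satisfies (a) because $\E$ is locally cartesian closed. For a small stack $A$ there is an equivalence
\[
\DOpf(A)\simeq\Hom(A,\mathcal U),
\]
compatible with pullback. In one direction, a discrete opfibration $P$ is sent to $a\mapsto P_a$; each $P_a$ is a discrete small stack, and so lies in $\E$. In the other direction, $\Phi\colon A\to\mathcal U$ is sent to the stack of pairs consisting of an object $a\in A(Z)$ and a section of $\Phi(a)\to Z$. This stack is small: its hom-sheaves are equalisers of representables, and (b) is witnessed by $\Phi(e)$.

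Given $\Phi$, let $S\subseteq\mathcal U$ be its full image. The discrete opfibration corresponding to the inclusion $S\to\mathcal U$ is classifying, because $\Hom(Z,S)\to\Hom(Z,\mathcal U)$ is fully faithful for every $Z$. It pulls back along $A\to S$ to the discrete opfibration corresponding to $\Phi$. This proves (C). \qed

\end{document}
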